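\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem*{hyp}{Hypothesis $\mathrm S(a)$}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[Zero spacings and the Gonek--Hejhal conjecture]{Zero spacings and the Gonek--Hejhal conjecture\\ for negative moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the $2k$-th moment of $1/|\zeta'(\rho)|$ over \emph{all} zeros of the Riemann zeta-function, assuming the Riemann Hypothesis and an upper bound of GUE type for the spacings between zeros. For $0<k<(4-\sqrt7)/3=0.451\ldots$ we obtain the exact order conjectured by Gonek and Hejhal, although the hypothesis says nothing about primes. For every $k<3/2$ we obtain the conjecture up to an explicit power of $\log T$, and a twisted form of the hypothesis removes this loss. We also deduce the Weak Mertens Conjecture. The spacing hypothesis holds almost surely for the sine process.
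\end{abstract}

\allowdisplaybreaks
\maketitle

\section{Introduction}

Write $\rho=\beta+i\gamma$ for the non-trivial zeros of the Riemann zeta-function. This paper concerns the size, for $k>0$, of
\[
J_{-k}(T)=\sum_{0<\gamma\le T}|\zeta'(\rho)|^{-2k}.
\]
The sum makes sense when the zeros are simple, and it governs the partial sums of the M\"obius function.

\smallskip

According to a conjecture of Gonek \cite{G} and Hejhal \cite{He},
\begin{equation}\label{GH}
J_{-k}(T)\asymp T(\log T)^{(k-1)^2}.
\end{equation}
The random matrix calculation of Hughes, Keating and O'Connell \cite{HKO} supports this for $k<3/2$. It also suggests that $1/|\zeta'(\rho)|$ is sometimes as large as $\gamma^{1/3-\varepsilon}$, so that \eqref{GH} should fail for $k>3/2$. The lower bound in \eqref{GH} is known on the Riemann Hypothesis (RH) and the simplicity of the zeros. It is due to Gonek \cite{G} for $k=1$, to Heap, Li and J.~Zhao \cite{HLZ} for rational $k$, and to Gao and L.~Zhao \cite{GZ} for all $k>0$.

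\smallskip

Upper bounds have been obtained by keeping away from close zeros. On RH, Bui, Florea and Milinovich \cite{BFM} summed over the zeros at distance $\gg1/\log T$ from all others. They obtained the bound $T^{1+\delta}$ for $k<1/2$, and $T^{k+1/2+\delta}$ for larger $k$. Also on RH, Bui, Florea and Heycock \cite{BFH}, improving on \cite{BF}, found the order of the mean of $|\zeta(\frac12+\alpha+it)|^{-2k}$ for $k<1/2$ and $1/\log T\ll\alpha=o(1)$. It is pointed out in \cite{BFM} that the full sum calls for an assumption on small gaps. Ng \cite[Problem 4]{HKMN} asked for a bound based on the GUE prediction for such gaps, noting that not even a conditional bound was available.

\smallskip

There are two difficulties. First, one has to control several gaps at once. On RH, a run of $m$ consecutive gaps of size $T^{-1/10}$ at height $T$ gives $|\zeta'(\rho)|\le T^{-m/10+o(1)}$ for fixed $m$, and a single such run leaves no trace in the distribution of individual gaps. Second, the moment is dominated by a set of zeros of density zero, where the Euler product is unusually small. To reach \eqref{GH} one must show that small gaps do not accumulate on this set. Our main point is that for small $k$ this can be \emph{deduced} from an upper bound involving the zeros alone.

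\subsection{Main results}
Let $0<\gamma_1\le\gamma_2\le\cdots$ be the ordinates, listed with multiplicity. For $\mathbf x=(x_1,\dots,x_n)$, let $N(T;\mathbf x)$ be the number of sequences $i_0<i_1<\dots<i_n$ such that
\[
\gamma_{i_n}\le T\qquad\text{and}\qquad \gamma_{i_r}-\gamma_{i_{r-1}}\le \frac{x_r}{\log T}\quad(1\le r\le n).
\]
Throughout, $0<a\le3$.

\begin{hyp}
For every $\varepsilon>0$ there is a constant $C$ such that, for all $T\ge3$, $n\ge1$ and $0<x_1,\dots,x_n\le\log T$,
\begin{equation}\label{S}
N(T;\mathbf x)\le C^n\,T\log T\prod_{r=1}^n\psi(x_r),\qquad
\psi(x)=\begin{cases}x^{a-\varepsilon},& x\le1,\\ x^{1+\varepsilon},& x>1.\end{cases}
\end{equation}
\end{hyp}

Independent random points correspond to $a=1$, and the GUE corresponds to $a=3$. In Proposition \ref{sine} we prove that the analogue of $\mathrm S(3)$ holds almost surely for the sine process. For $n=1$, \eqref{S} is a spacing condition of the kind used by Hejhal \cite{He} and by Bombieri and Hejhal \cite{BH}. No asymptotic formula is assumed, and the constant $C$ is arbitrary. The hypothesis is nevertheless a strong one. It is uniform in $n$ and $\mathbf x$, which the usual limiting form of the GUE conjecture is not. It also forces the ordinates to be distinct, so it contains both RH and the simplicity of the zeros.

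\smallskip

Let $k_0(a)$ be the root in $(0,1)$ of $(1-k)^2=2k/a$. Thus $k_0(3)=(4-\sqrt7)/3$ and $k_0(1)=2-\sqrt3$.

\begin{thm}\label{main}
Assume RH and $\mathrm S(a)$. If $0<k<k_0(a)$, then
\[
J_{-k}(T)\asymp T(\log T)^{(k-1)^2}.
\]
For the same $k$, and uniformly for $0\le\alpha\le1/\log T$,
\begin{equation}\label{cont}
\int_T^{2T}|\zeta(\tfrac12+\alpha+it)|^{-2k}\,dt\ll T(\log T)^{k^2}.
\end{equation}
\end{thm}

The estimate \eqref{cont} is the upper bound in Gonek's conjecture \cite{G} for shifts below $1/\log T$, and it holds on the critical line itself. For larger $k$ we have the following.

\begin{thm}\label{large}
Assume RH and $\mathrm S(a)$. For every $\delta>0$,
\[
J_{-k}(T)\ll\begin{cases}
T(\log T)^{2k/a+\delta},&\text{if } k_0(a)\le k<a/(a+2),\\
T(\log T)^{(k-1)^2+2k^3/(a-2k)+\delta},&\text{if } a/(a+2)\le k<a/2,\\
T^{2k/a+\delta},&\text{if } k\ge a/2.
\end{cases}
\]
\end{thm}

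When $a=3$, the power of $T$ is the expected one for every $k$, and $1/|\zeta'(\rho)|\ll|\gamma|^{1/3+\delta}$. In the two cases singled out by Ng we get
\[
J_{-1/2}(T)\ll T(\log T)^{1/3+\delta},\qquad J_{-1}(T)\ll T(\log T)^{2+\delta}.
\]
These fall short of the conjectured exponents $1/4$ and $0$, and we can close the gap only by assuming more. Let $\mathrm S^*(a)$ be the statement that for every $\varepsilon>0$ there are $C$ and $\vartheta>0$ for which \eqref{S} still holds when each sequence is counted with the weight
\[
\Big|\sum_{m\le T^\vartheta}a_mm^{-i\gamma_{i_0}}\Big|^2,
\]
for arbitrary complex $a_m$ with $\sum|a_m|^2=1$. This builds in the independence from the primes that Theorem \ref{main} does without.

\begin{thm}\label{twisted}
Assume RH and $\mathrm S^*(a)$. Then \eqref{GH} holds for all $0<k<a/2$.
\end{thm}

\subsection{The Weak Mertens Conjecture}
Put $M(x)=\sum_{n\le x}\mu(n)$. In \cite{BFM} the Weak Mertens Conjecture is assumed in order to bound the full sum $J_{-k}(T)$. Here it is a conclusion, and any power of repulsion beyond that of independent points suffices.

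\begin{thm}\label{mertens}
Assume RH and $\mathrm S(a)$ for some $a>1$. Then
\[
\int_1^X\Big(\frac{M(x)}x\Big)^2dx\ll\log X.
\]
If $a=3$, then also $M(x)\ll\sqrt x\,(\log x)^{4/3+\delta}$ for every $\delta>0$.
\end{thm}

For comparison, assuming RH and $J_{-1}(T)\ll T$, Ng \cite{N} proves the first estimate, as well as the bound $M(x)\ll\sqrt x(\log x)^{3/2}$, which he attributes to Gonek.

\subsection{Overview of the paper}
Following Kirila \cite{K} and \cite{BFM}, we compare $\zeta'(\rho)$ with a value of $\zeta(s)$ to the right of the critical line. This bounds $1/|\zeta'(\rho)|$ by a short Euler product times a product of reciprocals of nearby gaps. The length of the Euler product is chosen by Harper's refinement \cite{Ha} of Soundararajan's method \cite{S}, and we regard its $(-2k)$-th power as the density of a measure $\nu$.

\smallskip

The problem is then to show that a configuration of zeros of predicted frequency $q$ has $\nu$-measure at most about $q^{(1-k)^2}$, with no loss of $\log T$. The extreme values of the Euler product come in clusters, so a sparse set that is \emph{evenly spread} has small $\nu$-measure. This is a form of the freezing phenomenon of Fyodorov, Hiary and Keating \cite{FHK}; see \cite{AOR} and \cite{BFH}. Where the occurrences of a configuration are not evenly spread, several of them lie close together and form a single, much rarer configuration. The same argument applies to that one, and we obtain a self-improving inequality. The way frequencies multiply here is modelled on the van den Berg--Kesten inequality in percolation \cite{BK}.

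\smallskip

Section \ref{first} contains the pointwise bound and the statements of three propositions on $\nu$. Section \ref{secmv} gives a mean-value estimate, from which the propositions are derived in Section \ref{secprops}. The theorems are proved in Section \ref{secthms}, and the sine process is treated in Section \ref{secsine}.

\section{First steps}\label{first}

Until the end of Section \ref{secthms} we assume RH and $\mathrm S(a)$. Let $T$ be large and put $\LL=\log T$. We fix $k>0$, $B\ge\max(2,k)$ and $0<\vartheta\le1/4$, together with $0<\varepsilon<a/2$ and $0<\eta<1$. These are chosen in Section \ref{secthms}. Implied constants, and the constants $C,C_0,C_1,\dots$, may depend on all the fixed parameters. We write $|E|$ for Lebesgue measure.

\smallskip

Let $V_j=2^jV_0$ and $K_j=\lceil10BV_j^{3/4}\rceil$, where $V_0\ge4$ is a fixed even integer so large that
\begin{equation}\label{V0}
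\sum_{j\ge0}K_j/V_j\le\vartheta .
\end{equation}
Put $X_j=T^{1/V_j}$, and define $J$ by $20\le\log X_J<40$. Let $I_j=(X_{j+1},X_j]$ for $0\le j<J$, and let $I_J=(1,X_J]$. With $\Lambda_1(n)=\Lambda(n)/\log n$ (and $\Lambda_1(1)=0$), set
\[
P_j(t)=\sum_{n\in I_j}\frac{\Lambda_1(n)}{n^{1/2+it}}.
\]
Let $\alpha_j=2/\log X_j=2V_j/\LL$ and $w_j(n)=\min\{1,\,2-2\log n/\log X_j\}$, and define
\[
D_j(t)=\frac1{\log X_j}\sum_{n\le X_j}\frac{w_j(n)\Lambda(n)}{n^{1/2+\alpha_j+it}},\qquad
R_j(t)=\sum_{n\le X_j}\Big(1-\frac{w_j(n)}{n^{\alpha_j}}\Big)\frac{\Lambda_1(n)}{n^{1/2+it}}.
\]
A \emph{test polynomial of level $j$} is a sum
\[
\sum_{n\le X_j}\frac{r_n\Lambda_1(n)}{n^{1/2+it}}\qquad\text{with}\qquad|r_n|\le\frac{2\log n}{\log X_j}.
\]
For $j<J$, the sums $P_j,D_j,R_j$ and all their translates in $t$ are of this form.

\smallskip

Call a real number $t$ \emph{$j$-good} if $|P_j(t)|$, $|D_j(t)|$ and $|R_j(t)|$ are all at most $V_j^{3/4}$. Every $t$ is $J$-good, because $X_J$ is bounded. Let $j(t)$ be the least $j\ge0$ such that $t$ is $i$-good for all $j\le i\le J$, and put
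\[
V(t)=V_{j(t)},\qquad P(t)=\sum_{i=j(t)}^JP_i(t).
\]
The \emph{window} of $t$ is the interval $[t-V(t)/\LL,\,t+V(t)/\LL]$. We measure the small gaps in it by
\[
Y(t)=\prod_i\max\Big\{1,\frac1{\LL(\gamma_{i+1}-\gamma_i)}\Big\},
\]
where $i$ runs over the indices with both $\gamma_i$ and $\gamma_{i+1}$ in the window. Finally, let $d(u)$ be the distance from $u$ to the nearest ordinate.

\begin{lem}\label{point}
For $t\in[T,2T]$, the window of $t$ contains $O(V(t))$ ordinates. There is a constant $C_1$ such that, with
\[
W(t)=e^{C_1V(t)}\,Y(t)^{1+\eta}\,e^{-\Re P(t)},
\]
we have
\[
\frac1{|\zeta(\frac12+iu)|}\le W(t)\max\Big\{1,\frac1{\LL d(u)}\Big\}\qquad\text{whenever }|u-t|\le\frac1\LL .
\]
\end{lem}

\begin{proof}
Write $j=j(t)$, $V=V_j$, $\alpha=\alpha_j$ and $x=X_j^{1/2}$. We use Selberg's formulas under RH \cite[\S14.21]{T}, which are valid for $4\le x\le t^2$. With $Z=|D_j(t)|\log X_j+\log t$, they state that
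\[
\frac{\zeta'}{\zeta}(\sigma+it)=-\sum_{n\le x^2}\frac{w_j(n)\Lambda(n)}{n^{\sigma+it}}+O(x^{1/2-\sigma}Z)\qquad(\sigma\ge\tfrac12+\alpha)
\]
and that $\sum_\gamma\alpha/(\alpha^2+(t-\gamma)^2)\ll Z$. As $t$ is $j$-good, $Z\ll V/\alpha$. Integration over $\sigma$ gives
\[
\log|\zeta(\tfrac12+\alpha+it)|=\Re\big(P(t)-R_j(t)\big)+O(V)=\Re P(t)+O(V).
\]
Moreover, for $|v-t|\le\alpha$,
\begin{equation}\label{poisson}
\sum_\gamma\frac{\alpha^2}{\alpha^2+(v-\gamma)^2}\ll V.
\end{equation}
This bounds the number of ordinates in the window. By the Hadamard product it also gives $(\zeta'/\zeta)'(\frac12+\alpha+iv)\ll V/\alpha^2$. Since $(\zeta'/\zeta)(\frac12+\alpha+it)\ll V/\alpha$ and $|u-t|\le\alpha$, we conclude that
\begin{equation}\label{right}
\log|\zeta(\tfrac12+\alpha+iu)|=\Re P(t)+O(V).
\end{equation}

For any $0<\alpha\le1$, the Hadamard product and Stirling's formula give
\begin{equation}\label{had}
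\frac{|\zeta(\frac12+\alpha+iu)|}{|\zeta(\frac12+iu)|}\asymp T^{-\alpha/2}\prod_\gamma\Big(1+\frac{\alpha^2}{(u-\gamma)^2}\Big)^{1/2}.
\end{equation}
An ordinate outside the window has $|u-\gamma|\ge\alpha/4$. By \eqref{poisson}, these ordinates together contribute $e^{O(V)}$ to the product. If the window contains no ordinate, we are done.

Otherwise, let $z_1\le\dots\le z_m$ be the numbers $\LL|u-\gamma|$ with $\gamma$ in the window. The corresponding factors in \eqref{had} are at most $3V/z_r$. Let $g_1\le\dots\le g_{m-1}$ be the numbers $\min\{1,\LL(\gamma_{i+1}-\gamma_i)\}$ for the gaps in the window, so that $\prod g_i=1/Y(t)$. The $r+1$ ordinates of the window nearest to $u$ span at least $r$ gaps. With $i(r)=\lceil r/(1+\eta)\rceil$, it follows that
\[
2z_{r+1}\ge g_1+\dots+g_r\ge(r-i(r)+1)\,g_{i(r)}\ge\tfrac12\eta r\,g_{i(r)}.
\]
At most $(1+\eta)i$ values of $r$ have $i(r)\le i$. Hence, for every $\tau\ge0$,
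\[
\#\{r:\log(1/g_{i(r)})>\tau\}\le(1+\eta)\,\#\{i:\log(1/g_i)>\tau\}.
\]
Integrating over $\tau$, we get $\prod_{r<m}g_{i(r)}^{-1}\le Y(t)^{1+\eta}$. Therefore
\[
\prod_{r=1}^m\frac{3V}{z_r}\le\frac{3V}{z_1}\,\frac{(12V/\eta)^{m-1}}{(m-1)!}\,Y(t)^{1+\eta}\le\frac{3Ve^{12V/\eta}}{\LL d(u)}\,Y(t)^{1+\eta}.
\]
Together with \eqref{right} and \eqref{had}, this proves the lemma.
\end{proof}

We next put the hypothesis in a convenient form. A \emph{type} is a tuple $\mathbf x=(x_1,\dots,x_n)$ with $n\ge1$ and $0<x_r\le\LL/2$. A \emph{chain of type $\mathbf x$} is a sequence of ordinates $\gamma_{i_0}<\dots<\gamma_{i_n}\le3T$ with $\LL(\gamma_{i_r}-\gamma_{i_{r-1}})\le x_r$ for each $r$. There are at most $N(3T;2\mathbf x)$ such chains. By \eqref{S}, for a suitable constant $C_0$ their number is at most $T\LL\,c(\mathbf x)$, where
\[
c(\mathbf x)=\prod_{r=1}^nC_0\psi(x_r).
\]
We call $c(\mathbf x)$ the \emph{cost} of $\mathbf x$.

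\smallskip

Let $q>0$ and $D\ge1$. A measurable set $E\subset[T,2T]$ is \emph{$(q,D)$-marked} if there is a countable family of types, of total cost at most $q$, with the following property: for every $t\in E$, the interval $[t-D/\LL,t+D/\LL]$ contains a chain whose type is in the family. Counting chains, we see that such a set satisfies
\begin{equation}\label{leb}
|E|\le2DqT.
\end{equation}

\begin{lem}\label{marked}
Let $b=a-2\varepsilon$. For $0\le j\le J$ and $y\ge1$, the set
\[
E_{j,y}=\{t\in[T,2T]:j(t)=j,\ Y(t)>y\}
\]
is $(e^{CV_j}y^{-b},V_j)$-marked.
\end{lem}

\begin{proof}
Let $t\in E_{j,y}$. The ordinates in its window form a chain with $n$ gaps, where $1\le n\ll V_j$ by Lemma \ref{point}. Multiply each gap by $\LL$ and round up to an element $x_r$ of $\{2^m:m\in\mathbb Z\}$. Then $\sum x_r\le4V_j\le\LL/5$ and $\prod\max(1,1/x_r)\ge2^{-n}y$. So $\mathbf x$ is a type, and
\[
c(\mathbf x)\le y^{-b}e^{4V_j}\prod_{r=1}^n\Big(2^bC_0\,\psi(x_r)\max(1,1/x_r)^b\,e^{-x_r}\Big).
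\]
Since $b<a-\varepsilon$, the expression in large parentheses has a finite sum as $x_r$ runs over the powers of $2$. The total cost of all the types that can occur is therefore at most $y^{-b}e^{O(V_j)}$.
\end{proof}

Define
\[
F(t)=e^{-2k\Re P(t)},\qquad \nu(E)=\frac1{T\LL^{k^2}}\int_EF(t)\,dt\quad(E\subset[T,2T]).
\]
The following three propositions are proved in Section \ref{secprops}.

\begin{prop}\label{moments}
For $0\le j\le J$ we have
\begin{equation}\label{levels}
\nu(\{t:j(t)=j\})\ll V_j^{-V_j/20}.
\end{equation}
In particular $\nu([T,2T])\ll1$. If $k<\kappa\le B$, then every $(q,D)$-marked set satisfies
\begin{equation}\label{holder}
\nu(E)\ll D\,q^{1-k/\kappa}\LL^{k\kappa-k^2}.
\end{equation}
\end{prop}

\begin{prop}\label{thin}
Let $k<1$, $1\le H\le\LL$ and $\Delta\ge1$. Suppose that $E\subset[T,2T]$ is measurable and that $|E\cap I|\le\Delta/\LL$ for every interval $I$ of length $H/\LL$. Then
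\[
\nu(E)\ll\Delta H^{-(1-k)^2}.
\]
\end{prop}

\begin{prop}\label{key}
Let $k<1$, fix $0<\theta<(1-k)^2$, and let $\varepsilon$ be small enough in terms of $k$ and $\theta$. Then every $(q,D)$-marked set satisfies
\[
\nu(E)\ll Dq^\theta .
\]
\end{prop}

\section{A mean-value estimate}\label{secmv}

For $A(t)=\sum a_mm^{-it}$ we write $\|A\|^2=\sum|a_m|^2$. The next lemma is a version of Harper's argument \cite{Ha}, with truncated exponentials used as in Radziwi\l\l\ and Soundararajan \cite{RS}. We allow the test polynomial to involve the same primes as the exponential.

\begin{lem}\label{mv}
Let $0\le j_0\le J$, and let $c_n$ $(n\le X_{j_0})$ be complex numbers with $|c_n|\le B$. Put
\[
Q_j(t)=\sum_{n\in I_j}\frac{c_n\Lambda_1(n)}{n^{1/2+it}},\qquad Q=\sum_{j=j_0}^JQ_j,\qquad v=\sum_{p\le X_{j_0}}\frac{|c_p|^2}p,
\]
and let $\mathcal G$ be the set of $t\in[0,3T]$ with $|Q_j(t)|\le BV_j^{3/4}$ for $j_0\le j\le J$.
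\begin{enumerate}
\item[(i)] There is a Dirichlet polynomial $A$ of length at most $T^\vartheta$ such that $e^{2\Re Q}\ll|A|^2$ on $\mathcal G$ and $\|A\|^2\ll e^v$. In particular, $\int_{\mathcal G}e^{2\Re Q(t)}dt\ll Te^v$.
\item[(ii)] If $R$ is a test polynomial of level $i$, where $0\le i\le J$, then
\[
\int_{\mathcal G\cap\{|R|>V_i^{3/4}\}}e^{2\Re Q(t)}\,dt\ll Te^v\,V_i^{-V_i/5}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal E_K(z)=\sum_{s\le K}z^s/s!$. If $|z|\le K/10$, then
\[
|e^z-\mathcal E_K(z)|\le\sum_{s>K}(e/10)^s\le e^{-K}\le e^{-9K/10}|e^z|.
\]
Hence $A=\prod_{j\ge j_0}\mathcal E_{K_j}(Q_j)$ satisfies $e^{2\Re Q}\ll|A|^2$ on $\mathcal G$. Its length is at most $T^\vartheta$, by \eqref{V0}.

Let $\tau\ge0$ and $b_n=|c_n|+\tau|r_n|$, where the $r_n$ are the coefficients of $R$ and both sequences are extended by zero. Consider
\[
G_\tau(t)=\exp\Big(\sum_n\frac{b_n\Lambda_1(n)}{n^{1/2+it}}\Big).
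\]
We claim that
\begin{equation}\label{G}
\|G_\tau\|^2\le\exp\big(v+O(1+\tau^2)\big).
\end{equation}
By Parseval's identity,
\[
\|G_\tau\|^2=\prod_p\int_0^1e^{2\Re Z_p(\phi)}d\phi,\qquad Z_p(\phi)=\sum_{m\ge1}\frac{b_{p^m}e^{2\pi im\phi}}{mp^{m/2}}.
\]
Put $\xi_p=\tau\log p/\log X_i$ for $p\le X_i$, and $\xi_p=0$ otherwise. Then $b_{p^m}\le|c_{p^m}|+2m\xi_p$, so $Z_p\ll(1+\xi_p)/\sqrt p$. Also $Z_p$ has mean zero. If $\xi_p\le1$, Taylor expansion shows that the factor at $p$ is $1+b_p^2/p+O(p^{-3/2})$. If $\xi_p>1$, convexity shows that it is at most $\cosh(2\max|Z_p|)\le\exp(O(\xi_p^2/p))$. In either case its logarithm is at most
\[
\frac{|c_p|^2}p+O\Big(\frac{\xi_p+\xi_p^2}p+\frac1{p^{3/2}}\Big).
\]
Summing over $p$ with Mertens' estimates gives \eqref{G}.

The coefficients of $A$ are majorized by those of $G_0$, so $\|A\|^2\ll e^v$. Part (i) now follows from the mean-value theorem of Montgomery and Vaughan \cite{MV}, which gives $\int_0^{3T}|A|^2dt\ll T\|A\|^2$ for any Dirichlet polynomial of length at most $T$.

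For (ii), let $r=V_i/2$ and $\tau=\sqrt r$. The polynomial $AR^r$ has length at most $T^{3/4}$, and its coefficients are majorized by those of $r!\,\tau^{-r}G_\tau$. Thus the integral in (ii) is
\[
\ll V_i^{-3r/2}\int_0^{3T}|AR^r|^2dt\ll T\,V_i^{-3r/2}r^re^{v+O(r)}\le Te^v\,V_i^{-V_i/4}e^{O(V_i)},
\]
which is acceptable.
\end{proof}

\section{Proofs of Propositions \ref{moments}, \ref{thin}, and \ref{key}}\label{secprops}

We repeatedly use the following fact. If $j(t)=j\ge1$, then $t$ is not $(j-1)$-good, so one of three test polynomials of level $j-1$ exceeds $V_{j-1}^{3/4}$ in modulus at $t$. Applying Lemma \ref{mv} on the set $j(t)=j$ therefore saves a factor $V_{j-1}^{-V_{j-1}/5}\le V_j^{-V_j/20}$. For $j=0$ we use part (i) instead, and the factor $V_0^{-V_0/20}$ is a constant.

\begin{proof}[Proof of Proposition \ref{moments}]
Let $0<\kappa\le B$. Lemma \ref{mv} with $j_0=j$ and $c_n=-\kappa$ gives
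\[
\int_{\{t\in[T,2T]:\,j(t)=j\}}e^{-2\kappa\Re P(t)}dt\ll T\LL^{\kappa^2}V_j^{-V_j/20}.
\]
The case $\kappa=k$ is \eqref{levels}. For $\kappa>k$ we sum over $j$ and apply H\"older's inequality, obtaining $\int_EF\ll|E|^{1-k/\kappa}(T\LL^{\kappa^2})^{k/\kappa}$. By \eqref{leb}, this gives \eqref{holder}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thin}]
Since $\nu$ has bounded mass, we may assume that $H\ge V_0$. Let $h\le J$ be the largest index with $V_h\le H$. Then $V_h\asymp H$ and $\log X_h\asymp\LL/H$. Put
\[
F^*(t)=\exp\Big(-2k\,\Re\sum_{i=h}^JP_i(t)\Big).
\]
We compare $F(t)$ with $F^*(t+s)$, where $0\le s\le H/\LL$. Let
\[
\mathcal U_s=\{t\in[T,2T]:j(t)\le h,\ j(t+s)\le h\}.
\]

We first dispose of the complement of $\mathcal U_s$. The set where $j(t)>h$ has $\nu$-measure $O(1/H)$, by \eqref{levels}. If $j(t)=j\le h$ and $j(t+s)>h$, then $t+s$ fails to be $i$-good for some $i\ge h$. We apply Lemma \ref{mv}(ii) with $j_0=j$, $c_n=-k$ and a translated test polynomial. On summing over $j$ and $i$, we find that these $t$ have $\nu$-measure $\ll(h+1)\sum_{i\ge h}V_i^{-V_i/5}\ll1/H$. Thus, uniformly in $s$,
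\begin{equation}\label{t0}
\nu([T,2T]\setminus\mathcal U_s)\ll1/H .
\end{equation}

Since $k<1$, for any $\Omega>0$ we have
\begin{equation}\label{split}
F(t)\le\Omega\,F^*(t+s)+\Omega^{1-1/k}F(t)^{1/k}F^*(t+s)^{1-1/k}.
\end{equation}
Indeed, if $F(t)$ exceeds the first term on the right, then it is less than the second. We average the first term over $s$. By the assumption on $E$ and Lemma \ref{mv}(i),
\begin{equation}\label{t1}
\begin{split}
\frac\LL H\int_0^{H/\LL}\!\!\int_{E\cap\,\mathcal U_s}F^*(t+s)\,dt\,ds
&\le\frac\Delta H\int_{\{u\in[0,3T]:\,j(u)\le h\}}F^*(u)\,du\\
&\ll\frac\Delta H\,T\Big(\frac\LL H\Big)^{k^2}.
\end{split}
\end{equation}

For the second term, take $t\in\mathcal U_s$ with $j(t)=j$. Then $F(t)^{1/k}F^*(t+s)^{1-1/k}=e^{2\Re Q(t)}$ in the notation of Lemma \ref{mv}, with $j_0=j$ and
\[
c_n=\begin{cases}-1+(1-k)n^{-is},&n\le X_h,\\ -1,&X_h<n\le X_j.\end{cases}
\]
We have $|c_n|\le2$, and $|Q_i(t)|\le2V_i^{3/4}$ for all $i\ge j$, so $t\in\mathcal G$. For $p\le X_h$ we have $|c_p|^2=k^2+O(s\log p)$, and $s\log X_h\ll1$. It follows that
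\[
v\le k^2\log(\LL/H)+\log H+O(1).
\]
Applying the lemma and summing over $j$, with the saving noted above, we obtain
\begin{equation}\label{t2}
\int_{\mathcal U_s}F(t)^{1/k}F^*(t+s)^{1-1/k}dt\ll TH\Big(\frac\LL H\Big)^{k^2}.
\end{equation}
Combining \eqref{t0}--\eqref{t2} gives
\[
\nu(E)\ll H^{-1}+H^{-k^2}\big(\Omega\Delta H^{-1}+\Omega^{1-1/k}H\big),
\]
and the proposition follows on taking $\Omega=H^{2k}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Define $\omega\in(0,1)$ by $\theta=(1-\omega)(1-k)^2$, and suppose that $\varepsilon\le\omega/2$. Fix an integer $m$ with $(m-1)\theta\omega\ge4$. For the given $T$, let $\mathcal K$ be the supremum of
\begin{equation}\label{ratio}
\frac{\nu(E)}{Dq^\theta}
\end{equation}
over all $q>0$, $D\ge1$ and $(q,D)$-marked sets $E$.

If $q\le1/\LL$, then \eqref{holder} with $\kappa=1$ gives
\[
\nu(E)\ll Dq^{1-k}\LL^{k(1-k)}\le Dq^{(1-k)^2},
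\]
so \eqref{ratio} is $O(1)$. If $q>1/\LL$, it is trivially $O(\LL)$. Hence $\mathcal K$ is finite, and it suffices to prove that
\begin{equation}\label{boot}
\mathcal K\le\tfrac12\mathcal K+O(1).
\end{equation}

Let $q_0<1$ be a small positive constant, chosen below. The ratio \eqref{ratio} is $O(1)$ if $q\ge q_0$ or $Dq^\theta\ge1$. We may therefore assume that $1/\LL<q<q_0$ and $D<q^{-\theta}$. Put
\[
H=q^{-1+\omega},
\]
so that $D\le H\le\LL^{1-\omega}$. Divide $[T,2T]$ into intervals $I$ of length $H/\LL$, the last one possibly shorter. Call $I$ \emph{crowded} if $|E\cap I|>4mD/\LL$. Let $E'$ be the part of $E$ in the crowded intervals, and let $E''=E\setminus E'$.

Proposition \ref{thin} applies to $E''$ with $\Delta=8mD$, and gives
\begin{equation}\label{sparse}
\nu(E'')\ll DH^{-(1-k)^2}=Dq^\theta .
\end{equation}

Now let $I$ be crowded. Then $E\cap I$ contains points $t_1<\dots<t_m$ that are more than $2D/\LL$ apart. The intervals $[t_r-D/\LL,t_r+D/\LL]$ are disjoint, and each contains a chain whose type $\mathbf x^{(r)}$ belongs to the family marking $E$. Taken in order, these chains form a single chain of type
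\[
\big(\mathbf x^{(1)},3H,\mathbf x^{(2)},3H,\dots,3H,\mathbf x^{(m)}\big).
\]
This is a type because $3H\le\LL/2$ for large $T$. The chain lies within $2H/\LL$ of every point of $I$. Since $(1+\varepsilon)(1-\omega)\le1-\omega/2$, the total cost of all types of this form is at most
\[
q^m\big(C_0(3H)^{1+\varepsilon}\big)^{m-1}\le q\,\big(9C_0\,q^{\omega/2}\big)^{m-1}=:q'.
\]
Thus $E'$ is $(q',2H)$-marked. By the definition of $\mathcal K$, the choice of $m$, and the bound $H\le1/q$,
\[
\nu(E')\le2\mathcal KH(q')^\theta\le2(9C_0)^{(m-1)\theta}\,q\cdot\mathcal Kq^\theta\le\tfrac12\mathcal KDq^\theta,
\]
provided that $q_0$ is small enough. With \eqref{sparse}, this proves \eqref{boot}.
\end{proof}

\section{Proof of Theorems \ref{main}--\ref{mertens}}\label{secthms}

The next lemma converts a bound for marked sets into a bound for moments.

\begin{lem}\label{reduce}
Fix $\theta>0$ and $\lambda\ge0$ with $(a-2\varepsilon)\theta>2k$. Suppose that
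\begin{equation}\label{input}
\nu(E)\ll D\,\LL^\lambda q^\theta
\end{equation}
for every $(q,D)$-marked set $E$ on which $j(t)$ is constant. If $\eta$ is small enough, then
\begin{equation}\label{Wmoment}
\int_T^{2T}V(t)W(t)^{2k}dt\ll T\LL^{k^2+\lambda}.
\end{equation}
If \eqref{input} holds for all large $T$, then $J_{-k}(T)\ll T(\log T)^{(k-1)^2+\lambda}$.
\end{lem}

\begin{proof}
Let $b=a-2\varepsilon$, and choose $\eta$ so that $\ell:=2k(1+\eta)<(1-\eta)b\theta$. Lemma \ref{marked} and \eqref{input} give $\nu(E_{j,y})\ll e^{CV_j}\LL^\lambda y^{-b\theta}$. Taking a geometric mean with \eqref{levels}, we get
\[
\nu(E_{j,y})\ll V_j^{-\eta V_j/20}e^{CV_j}\LL^\lambda y^{-(1-\eta)b\theta}.
\]
Hence
\begin{align*}
\int_{j(t)=j}Y^\ell\,d\nu&=\nu(\{t:j(t)=j\})+\ell\int_1^\infty y^{\ell-1}\nu(E_{j,y})\,dy\\
&\ll V_j^{-\eta V_j/20}e^{CV_j}\LL^\lambda .
\end{align*}
We multiply by $V_je^{2kC_1V_j}$ and sum over $j$. The series converges, and \eqref{Wmoment} follows.

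Letting $u\to\gamma$ in Lemma \ref{point} shows that $1/|\zeta'(\rho)|\le W(t)/\LL$ whenever $t\in[T,2T]$ and $|t-\gamma|<1/\LL$. Each $t$ is this close to $O(V(t))$ ordinates. Therefore
\[
\sum_{T<\gamma\le2T}|\zeta'(\rho)|^{-2k}\ll\LL^{1-2k}\int_T^{2T}V(t)W(t)^{2k}dt\ll T\LL^{(k-1)^2+\lambda}.
\]
We finish by summing over dyadic intervals. The finitely many zeros left over are simple, and contribute $O(1)$.
\end{proof}

We take $B=\max(2,k)$ and $\vartheta=1/4$ unless stated otherwise.

\begin{proof}[Proof of Theorem \ref{main}]
As $k<k_0(a)$, we can choose $\theta$ with $2k/a<\theta<(1-k)^2$. Then choose $\varepsilon$ so small that Proposition \ref{key} applies and $(a-2\varepsilon)\theta>2k$. Lemma \ref{reduce} with $\lambda=0$ gives the upper bound for $J_{-k}(T)$. The matching lower bound is the theorem of Gao and Zhao \cite{GZ} quoted in the introduction.

By \eqref{had}, it suffices to prove \eqref{cont} for $\alpha=0$. Since $k<k_0(3)<1/2$, Lemma \ref{point} gives
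\[
\LL\int_{|u-t|\le1/\LL}|\zeta(\tfrac12+iu)|^{-2k}du\ll V(t)W(t)^{2k}.
\]
Now integrate over $t\in[T,2T]$ and use \eqref{Wmoment}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
In the first two ranges we apply Lemma \ref{reduce} with $\theta=2k/a+\delta'$. Here $\delta'>0$ is small in terms of $k$, $a$ and $\delta$, and $\varepsilon$ is small in terms of $\delta'$.

Suppose that $k_0(a)\le k<a/(a+2)$. Then $(1-k)^2<\theta<1-k$. We claim that \eqref{input} holds with $\lambda=\theta-(1-k)^2+\delta'$. If $q\ge1/\LL$, Proposition \ref{key} gives
\[
\nu(E)\ll Dq^{(1-k)^2-\delta'}\le D\LL^\lambda q^\theta.
\]
If $q<1/\LL$, then \eqref{holder} with $\kappa=1$ gives
\[
\nu(E)\ll Dq^{1-k}\LL^{k(1-k)}\le D\LL^{\theta-(1-k)^2}q^\theta.
\]
This proves the claim, and $(k-1)^2+\lambda=2k/a+2\delta'$.

For any $k<a/2$, define $\kappa$ by $1-k/\kappa=\theta$ and take $B=\max(2,\kappa)$. By \eqref{holder}, the estimate \eqref{input} holds with
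\[
\lambda=k\kappa-k^2=\frac{k^2\theta}{1-\theta}=\frac{2k^3}{a-2k}+O(\delta').
\]
This gives the second bound.

Finally, if $k\ge a/2$, we use $J_{-k}(T)\le J_{-k'}(T)^{k/k'}$ with $k'$ slightly less than $a/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted}]
Choose $\varepsilon$ with $a-2\varepsilon>2k$, and take $\vartheta\le1/4$ and $C_0$ as provided by $\mathrm S^*(a)$. By Lemma \ref{mv}(i), on the set $j(t)=j$ we have $F\ll|A|^2$, where $A$ has length at most $T^\vartheta$ and $\|A\|^2\ll\LL^{k^2}$. Translates of $A$ have the same length and norm. So if $E$ is a $(q,D)$-marked subset of this set, then
\[
\int_EF(t)\,dt\ll\int_{|s|\le D/\LL}\ \sum_{\text{chains}}|A(\gamma_{i_0}+s)|^2\,ds\ll DqT\LL^{k^2},
\]
where the sum is over the chains of all the types marking $E$. Thus Lemma \ref{reduce} applies with $\theta=1$ and $\lambda=0$. The lower bound again comes from \cite{GZ}.
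\end{proof}

\begin{proof}[Proof of Theorem \ref{mertens}]
Fix $k$ with $1/2<k<\min(1,a/2)$. By the proof of Theorem \ref{large}, \eqref{Wmoment} holds for some $\lambda$. Divide $[T,2T]$ into intervals $I$ of length between $1/(2\LL)$ and $1/\LL$, and let $W_I=\inf_{t\in I}W(t)$. Then
\[
\sum_IW_I^2\le\Big(\sum_IW_I^{2k}\Big)^{1/k}\ll T^{1/k}\LL^{O(1)}.
\]
Let $0<\alpha\le1-1/(2k)$ and $u\in I$. Keeping only the nearest ordinate in \eqref{had} and applying Lemma \ref{point}, we find that
\[
|\zeta(\tfrac12+\alpha+iu)|^{-2}\ll T^\alpha W_I^2\Big(1+\frac1{d(u)^2+\alpha^2}\Big).
\]
There are $O(\LL)$ ordinates within distance $1$ of $I$, so
\[
\int_T^{2T}|\zeta(\tfrac12+\alpha+iu)|^{-2}du\ll\alpha^{-1}T^{1/k+\alpha}\LL^{O(1)}.
\]
The exponent of $T$ is at most $1+1/(2k)<2$. Over a bounded range of $u$ the corresponding integral is $O(1/\alpha)$, since the zeros are simple. On RH we have $1/(s\zeta(s))=\int_1^\infty M(x)x^{-s-1}dx$ for $\Re s>1/2$, and Plancherel's theorem gives
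\[
\int_1^\infty\frac{M(x)^2}{x^{2+2\alpha}}\,dx=\frac1{2\pi}\int_{\Re s=1/2+\alpha}\frac{|ds|}{|s\zeta(s)|^2}\ll\frac1\alpha .
\]
The first assertion follows on taking $\alpha=1/\log X$.

For the second we use \cite[Lemmas 3 and 4]{N}. On RH and the simplicity of the zeros, these show that for $x\ge2$ there is $U\in[x,x+2]$ with
\[
M(x)=\sum_{|\gamma|<U}\frac{x^\rho}{\rho\,\zeta'(\rho)}+O(x^{1/4}).
\]
When $a=3$, Theorem \ref{large} gives $J_{-1/2}(T)\ll T(\log T)^{1/3+\delta}$. Partial summation then bounds the right-hand side by $O(\sqrt x(\log x)^{4/3+\delta})$.
\end{proof}

\section{The hypothesis for the sine process}\label{secsine}

The sine process is the stationary point process on $\mathbb R$ whose correlation functions are $\det(\mathsf K(y_r-y_s))$, with $\mathsf K(u)=\sin(\pi u)/(\pi u)$. It is the conjectured limit of the rescaled ordinates.

\begin{prop}\label{sine}
Let $\varepsilon>0$, and define $\psi$ as in \eqref{S} with $a=3$. Almost surely there is a constant $C$ with the following property. For all integers $U,n\ge1$ and all $x_1,\dots,x_n>0$, the sine process has at most $C^nU\prod_r\psi(x_r)$ sequences of points $y_0<\dots<y_n$ with $y_0\in[0,U)$ and $y_r-y_{r-1}\le x_r$ for each $r$.
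\end{prop}

\begin{proof}
The matrix $(\mathsf K(y_r-y_s))$ is the Gram matrix of a sequence of unit vectors. Its determinant is the product of the squared distances from each vector to the span of the earlier ones. It is therefore at most
\[
\prod_{r=1}^n\big(1-\mathsf K(y_r-y_{r-1})^2\big).
\]
Since $1-\mathsf K(u)^2\le\min(1,\pi^2u^2/3)$, the expected number of the sequences with $y_0$ in a unit interval is at most $\prod_r2\min(x_r,x_r^3)$. Fix $\mathbf x$. By the maximal ergodic inequality, the probability that the stated bound fails for some $U$ is at most
\[
\prod_{r=1}^n\frac{2\min(x_r,x_r^3)}{C\psi(x_r)}=\prod_{r=1}^n\frac2C\min\Big(x_r,\frac1{x_r}\Big)^{\varepsilon}.
\]
The sum of this over all $n\ge1$ and all tuples of powers of $2$ tends to $0$ as $C\to\infty$. So almost surely some $C$ works for all such tuples. For general $\mathbf x$, we round each $x_r$ up to a power of $2$ and enlarge $C$.
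\end{proof}

\begin{thebibliography}{HKMN}

\bibitem[AOR]{AOR} L.-P. Arguin, F. Ouimet and M. Radziwi\l\l, \emph{Moments of the Riemann zeta function on short intervals of the critical line}, arXiv:1901.04061.

\bibitem[BK]{BK} J. van den Berg and H. Kesten, \emph{Inequalities with applications to percolation and reliability}, J. Appl. Probab. \textbf{22} (1985), 556--569.

\bibitem[BH]{BH} E. Bombieri and D. A. Hejhal, \emph{On the distribution of zeros of linear combinations of Euler products}, Duke Math. J. \textbf{80} (1995), 821--862.

\bibitem[BF]{BF} H. M. Bui and A. Florea, \emph{Negative moments of the Riemann zeta-function}, arXiv:2302.07226.

\bibitem[BFH]{BFH} H. M. Bui, A. Florea and A. Heycock, \emph{Small values of the Riemann zeta-function near the critical line}, arXiv:2610.27591.

\bibitem[BFM]{BFM} H. M. Bui, A. Florea and M. B. Milinovich, \emph{Negative discrete moments of the derivative of the Riemann zeta-function}, arXiv:2310.03949.

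\bibitem[FHK]{FHK} Y. V. Fyodorov, G. A. Hiary and J. P. Keating, \emph{Freezing transition, characteristic polynomials of random matrices, and the Riemann zeta function}, Phys. Rev. Lett. \textbf{108} (2012), 170601.

\bibitem[GZ]{GZ} P. Gao and L. Zhao, \emph{Lower bounds for negative moments of $\zeta'(\rho)$}, arXiv:2208.06922.

\bibitem[G]{G} S. M. Gonek, \emph{On negative moments of the Riemann zeta-function}, Mathematika \textbf{36} (1989), 71--88.

\bibitem[HKMN]{HKMN} A. Hamieh, H. Kadiri, G. Martin and N. Ng, \emph{Comparative prime number theory problem list}, arXiv:2407.03530.

\bibitem[Ha]{Ha} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

\bibitem[HLZ]{HLZ} W. Heap, J. Li and J. Zhao, \emph{Lower bounds for discrete negative moments of the Riemann zeta function}, arXiv:2003.09368.

\bibitem[He]{He} D. A. Hejhal, \emph{On the distribution of $\log|\zeta'(\frac12+it)|$}, in Number Theory, Trace Formulas and Discrete Groups, Academic Press, 1989, 343--370.

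\bibitem[HKO]{HKO} C. P. Hughes, J. P. Keating and N. O'Connell, \emph{Random matrix theory and the derivative of the Riemann zeta function}, Proc. R. Soc. Lond. A \textbf{456} (2000), 2611--2627.

\bibitem[K]{K} S. Kirila, \emph{An upper bound for discrete moments of the derivative of the Riemann zeta-function}, arXiv:1804.08826.

\bibitem[MV]{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem[N]{N} N. Ng, \emph{The distribution of the summatory function of the M\"obius function}, Proc. London Math. Soc. (3) \textbf{89} (2004), 361--389; arXiv:math/0310381.

\bibitem[RS]{RS} M. Radziwi\l\l\ and K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. \textbf{202} (2015), 1029--1068.

\bibitem[S]{S} K. Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. (2) \textbf{170} (2009), 981--993.

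\bibitem[T]{T} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
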